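# How much can an adversary hide in a random graph?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Feige and Grinberg, an adversary looks at a random graph $G(n,p)$ and turns $k$ vertices of its choice into a clique or an independent set. They gave a polynomial time algorithm for $p=\frac12$ and $k=\Omega(\sqrt n)$, and proved NP-hardness for independent sets when $p=n^{\delta-1}$. We show that a single quantity, $\tau=\frac1p\ln\frac{2n}{k}$, governs the independent set problem from large constant average degree up to $p=\frac12$. For $k\ge C\sqrt{n/p}$, a polynomial time algorithm reduces the input to $O(\tau)$ vertices, even if the adversary may also add edges. Conversely, for $k/n$ bounded away from 1, such an adversary can encode any graph on $\Omega(\tau)$ vertices. Without added edges the same equivalence holds for graphs of maximum degree 3, up to logarithmic factors. In particular, the problem is NP-hard at large constant average degree, which answers a question of Feige and Grinberg. We also extend their algorithmic theorem to every $p\le\frac12$ and every $k$.

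## 1 Introduction

Feige and Grinberg [FG20] asked whether a planted clique becomes harder to find when an adversary chooses its location. They showed that the answer depends on the density of the graph. We study the quantitative form of their question: how large a worst case instance can the adversary force an algorithm to solve? We answer it by reductions in both directions. We work with independent sets, and complementing the graph translates the results to cliques.

### 1.1 The random planted model

Let $G'\sim G(n,p)$ have vertex set $V$, and write $d=np$. For $K\subseteq V$, let $G'_K$ be $G'$ with all edges inside $K$ deleted. In the classical model, $K$ is a uniformly random set of size $k$.

For large $d$ and small $p$, the independence number $\alpha(G')$ is close to $2\ln d/p$ [Fri90]. Polynomial time algorithms find a maximum independent set of $G'_K$ once $k\ge C\sqrt{n/p}$ [AKS98, FKr00, CO06], even when $d$ is a large constant [FO08]. For $p=\frac12$, handling $k=o(\sqrt n)$ is a well known open problem.

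### 1.2 The adversarial planted model

In the model $A\bar G(n,p,k)$ of [FG20], a computationally unbounded adversary sees $G'$ and then chooses $K$ with $|K|=k$. The input is $G=G'_K$. We also consider a stronger model $A\bar G^+(n,p,k)$, in which the adversary may afterwards add any edges that do not lie inside $K$. This is the monotone adversary of [FKr00]. In both models, an algorithm must achieve its success probability against every adversary.

The main results of [FG20] are the following.

* For $p=\frac12$, fixed $\varepsilon>0$ and $k\ge\varepsilon\sqrt n$, a maximum independent set can almost surely be found in time $n^{O(\log(1/\varepsilon))}$.
* For $p=n^{\delta-1}$ and $C\log n/p\le k\le\frac23n$, finding an independent set of size $k$ is NP-hard.

The case $p=d/n$ with $d$ a large constant was left open there.

### 1.3 Our results

Throughout, $p\le\frac12$ and $k$ are efficiently computable functions of $n$, and
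$$\tau=\frac1p\ln\frac{2n}{k}.$$
Our first result says that all but $O(\tau)$ vertices can be decided in polynomial time.

**Theorem 1.1.** *There are a constant $C$ and a deterministic polynomial time algorithm with the following property. Let $k\ge C\sqrt{n/p}$ and $G\sim A\bar G^+(n,p,k)$. Almost surely the algorithm outputs disjoint sets $U_1,U_{1/2}$ with $|U_{1/2}|\le C\tau$, such that $U_1$ together with any maximum independent set of $G[U_{1/2}]$ is a maximum independent set of $G$.*

We call $G[U_{1/2}]$ the *kernel*. The next theorem covers all values of $k$.

**Theorem 1.2.** *Let $0<\varepsilon\le\frac12$, possibly depending on $n$, and let $k\ge\varepsilon\sqrt{n/p}$. A deterministic algorithm almost surely finds a maximum independent set of $G\sim A\bar G^+(n,p,k)$ in time*
$$n^{O(1)}\,(2n/k)^{O(\log(1/\varepsilon)/p)}.$$

At $p=\frac12$ this gives the algorithmic theorem of [FG20] against a stronger adversary. For small constant $p$ and large $k$, it improves their running time $n^{O(1/p^2)}$ to $n^{O(1/p)}$. For $k=\Omega(n)$, the time stays polynomial down to $p=1/\log n$.

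In the other direction, put $\ell=\ln n/\ln d$ if $d\ge\ln^2n$, and $\ell=\ln n$ otherwise. Note that $\ell$ is constant when $p=n^{\delta-1}$.

**Theorem 1.3.** *For every $0<\varepsilon<1$ there are $c,d_0>0$ such that the following holds whenever*
$$d\ge d_0\qquad\text{and}\qquad (2+\varepsilon)\frac{\ln d}{p}\le k\le(1-\varepsilon)n.$$
*Suppose that ALG finds an independent set of size $k$ with probability at least $\gamma$. Then a randomized $\mathrm{poly}(n)$ time reduction to ALG finds, with probability at least $\gamma-o(1)$, a maximum independent set of*

*(a) any given graph of maximum degree 3 on at most $c\tau/\ell$ vertices, if ALG works in $A\bar G(n,p,k)$;*

*(b) any given graph on at most $c\tau$ vertices, if ALG works in $A\bar G^+(n,p,k)$.*

Where Theorems 1.1 and 1.3 both apply, the problem in $A\bar G^+$ is therefore equivalent to worst case maximum independent set on $\Theta(\tau)$ vertices. Section 3 gives the analogous statement for $A\bar G$. For $p=n^{\delta-1}$, the reduction of [FG20] encodes fewer than $\min(p^{-1/2},d^{1/2})$ vertices, whereas part (a) encodes $\Omega(\tau)\ge\Omega(1/p)$.

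Maximum independent set is NP-hard at maximum degree 3 [GJS76], so part (a) has the following consequence.

**Corollary 1.4.** *Fix $\varepsilon,\delta,\gamma>0$. Let $d_0/n\le p\le n^{-\delta}$ and let $k$ be as in Theorem 1.3. Unless NP = RP, no polynomial time algorithm finds an independent set of size $k$ in $A\bar G(n,p,k)$ with probability $\gamma$.*

Thus, unless NP = RP, the result of [FO08] does not extend to adversarial planting. Moreover, hardness begins essentially at the independence number of $G'$.

### 1.4 Related work

Hardness of adversarial planting was studied for 3-coloring by David and Feige [DF16]. Monotone adversaries with a randomly located $K$ were treated in [FKi01, CO06], which contain both algorithms and hardness results for small $pk$. Feige and Grinberg [FG20, Section 2.3] remark, without proof, that for $p=n^{\delta-1}$ their approach would leave a vertex cover problem of size $O(\log n/p)$. Theorem 1.1 establishes a bound of this kind at all densities.

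Our algorithms use the theta function as in [FKr00, FG20], the guessing step of [AKS98], and a branching rule in the style of Kleitman and Winston [KW82]. Cleaning an approximate solution by matchings or by peeling goes back to [FKi01, FO08].

Our reduction uses Poljak's subdivision argument [Pol74] and depth first search for long paths [Sue92, KS13]. Related results embed non-induced subdivisions [DKN20] and induced trees [GH24] in sparse expanders.

Recent preprints report a refutation of the Exponential Time Hypothesis [Ope26, Cla26]. Our results do not depend on its status. Any faster worst case algorithm can be run on the kernel.

## 2 Overview of the proofs

This section derives the theorems from a few lemmas. The longer proofs of those lemmas are in the appendix.

*Almost surely* (a.s.) means with probability tending to 1 as $n\to\infty$. We write $N(S)$ for the set of vertices with a neighbor in $S$, and $N[S]=S\cup N(S)$. Inequalities are asserted for large $n$ and for $d$ above a suitable constant. We use $1-p\ge e^{-2p}$, and the following bounds for a binomial variable $X$ of mean $\nu$:
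$$\Pr[X\le\nu/2]\le e^{-\nu/8},\qquad \Pr[X\ge a]\le\min\{e^{-a/6},(e\nu/a)^a\}\quad(a\ge2\nu).$$

### 2.1 Finding a kernel using the theta function

We need two known results on random graphs. Here $\vartheta$ is the Lovász theta function.

**Theorem 2.1.** *There is a constant $C_0$ such that the following hold.*

*(a) [CO05, Theorems 1 and 4 of the arXiv version] If $up\ge C_0$ and $a\ge C_0\sqrt{u/p}$, then $\Pr[\vartheta(G(u,p))\ge a]\le30e^{-a/30}$.*

*(b) [FO05; LLV17, Theorem 1.1] If $d\ge C_0$, then a.s. there is a set $Z$ of at most $10/p$ vertices with the following property. Let $A$ be the adjacency matrix of $G'$ after deleting the edges that meet $Z$. Then the matrix $(A_{ij}-p)$ has spectral norm at most $C_0\sqrt d$.*

In this subsection we assume that
$$d\ge d_1\quad\text{and}\quad pk\ge d^{1/3},\tag{1}$$
where $d_1$ is a large absolute constant. The hypothesis of Theorem 1.1 implies (1), because it gives $d\ge pk\ge C\sqrt d$. Put $t=\lceil100\tau\rceil$. Under (1) we have $\tau\le\ln d/p$, $t\le k/10^5$ and $k\ge n^{1/3}$.

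**Proposition 2.2.** *Almost surely, for all choices of the adversary:*

*(i) $\alpha(G')\le2\ln d/p$. (This needs only $d\ge d_1$.)*

*(ii) Any disjoint sets $S,X$ with $|S|\ge k/4$ and $|X|\ge t$ are joined by at least $p|S||X|/2$ edges of $G'$.*

*(iii) If $I$ is independent in $G$ and $|I|\ge k/2$, then fewer than $t$ vertices outside $K$ have no neighbor in $I$. Moreover, $|I\setminus(K\cap K^*)|<2t$ for every maximum independent set $K^*$ of $G$.*

The proof is in Appendix C. We assume these properties from now on. The first step of the algorithm approximates $K$.

**Lemma 2.3.** *Given $U\supseteq K$, one can find in polynomial time an independent set $I$ of $G$ with $|K\setminus I|\le2\vartheta(G'[U\setminus K])+2$.*

*Proof.* The theta body of $G[U]$ consists of the vectors $x_i=(h\cdot s_i)^2$, where $h$ and the $s_i$ are unit vectors and $s_i\perp s_j$ for every edge $ij$. In polynomial time we can find a point of this body with $\sum_i x_i\ge\vartheta(G[U])-1\ge k-1$ [GLS88].

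Restricting the vectors to $U\setminus K$, where every edge of $G'$ is present in $G$, shows that $\sum_{i\notin K}x_i\le\vartheta(G'[U\setminus K])$. Hence
$$\sum_{i\in K}(1-x_i)\le\vartheta(G'[U\setminus K])+1.$$
Take $I=\{i:x_i>\frac12\}$. It is independent because $x_i+x_j\le1$ on edges. ∎

The set $I$ may contain wrong vertices, and the adversary controls much of the graph around them. The second step removes all of them. It is proved in Appendix A using a second semidefinite program.

**Lemma 2.4.** *Let $k\ge C\sqrt{n/p}$. Almost surely, given any independent set $I$ of $G$ with $|K\setminus I|\le k/2000$, one can find in polynomial time a set $I'\subseteq I$ of size at least $k/2$ that lies in every maximum independent set of $G$.*

The third step produces the kernel.

**Lemma 2.5.** *Given a set $U$ of at most $5k/4$ vertices that contains a maximum independent set of $G$, one can find in polynomial time sets $U_1,U_{1/2}$ as in Theorem 1.1 with $|U_{1/2}|<2t$.*

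*Proof.* Maximize $\sum_{i\in U}y_i$ subject to $0\le y_i\le1$ and $y_i+y_j\le1$ on edges. Nemhauser and Trotter [NT75] showed that an optimum with values in $\{0,\frac12,1\}$ can be found in polynomial time. They also showed that, if its level sets are $U_0,U_{1/2},U_1$, then some maximum independent set of $G[U]$ contains $U_1$ and avoids $U_0$. No edge joins $U_1$ to $U_1\cup U_{1/2}$, so only the size bound remains to be proved.

We have $|U_1|+\frac12|U_{1/2}|\ge k$ and $|U_1|+|U_{1/2}|\le5k/4$. Thus $|U_1|\ge3k/4$, and Proposition 2.2(iii) gives $|U_{1/2}\setminus K|<t$. The set $U_1\cup(U_{1/2}\cap K)$ is independent, so optimality of $y$ gives $|U_{1/2}\cap K|\le\frac12|U_{1/2}|$. ∎

*Proof of Theorem 1.1.* For large $C$, Theorem 2.1(a) gives $\vartheta(G')\le k/5000$ a.s. Apply Lemma 2.3 with $U=V$, and then Lemma 2.4. The set $V\setminus N(I')$ contains every maximum independent set. By Proposition 2.2(iii) it has at most $k+t$ vertices. Apply Lemma 2.5 to it. ∎

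### 2.2 Finding independent sets by enumeration

We now prove Theorem 1.2. We may take $\varepsilon=\min(\frac12,pk/\sqrt d)$. If $d<d_1$, exhaustive search examines $2^n\le2^{d_1/p}$ sets, which is within the bound.

Suppose next that $d\ge d_1$ and $pk<d^{1/3}$. Then $\ln(2n/k)$ and $\ln(1/\varepsilon)$ are both $\Omega(\ln d)$. As in [FG20], a maximal independent set $I$ of $G$ is determined by $I\setminus K$, which is independent in $G'$. By Proposition 2.2(i) there are $\exp(O(\ln^2d/p))$ such sets. We list all maximal independent sets with polynomial delay [TIAS77].

In the remaining case (1) holds and $\varepsilon\ge d^{-1/6}$.

**Approximating $K$.** For a small absolute constant $c_0$, put
$$u=\lceil c_0\varepsilon^2n\rceil,\qquad r=\left\lceil \frac1p\ln\frac{2}{c_0\varepsilon^2}\right\rceil.$$
Fix a set $S$ of size $r$, and consider the graph $G'-N_{G'}[S]$. Its number of vertices is binomial with mean at most $u/2$, and its edges are independent of those meeting $S$. By Theorem 2.1(a) and monotonicity of $\vartheta$ under induced subgraphs,
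$$\Pr[\vartheta(G'-N_{G'}[S])\ge k/10]\le e^{-u/6}+30e^{-k/300}.$$
There are $\exp(O(\ln^2d/p))$ sets $S$, while $u,k=\Omega(d^{1/3}/p)$. So a.s. this theta value is below $k/10$ for every $S$. Whenever $S\subseteq K$, Lemma 2.3 applied to $V\setminus N_G(S)$ then returns $I$ with $|I\cap K|\ge k/2$.

To find such an $S$, split $V$ into $\lfloor k/r\rfloor$ blocks of size at most $3rn/k$. Some block contains $r$ vertices of $K$. We try all $r$-subsets of all blocks, at most $n(3en/k)^r$ sets in total.

**Branching.** For each resulting $I$, start with $U=V$ and $J=I$, and branch to depth $3t$ as follows. Remove from $J$ a vertex $v$ with the most neighbors in $U$. In the *yes* branch delete $N(v)$ from $U$. In the *no* branch leave $U$ unchanged.

Suppose $|I\cap K|\ge k/2$, and fix a maximum independent set $K^*$. Follow the branch that answers yes exactly when $v\in K\cap K^*$. Throughout, $K\cup K^*\subseteq U$ and $|J\cap K|\ge k/4$.

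By Proposition 2.2(iii), at least $t$ answers are yes. As long as $|U\setminus K|\ge t$, Proposition 2.2(ii) shows that $v$ has at least $p|U\setminus K|/2$ neighbors in $U$. At a yes step, all of them lie outside $K$. At the leaf, therefore,
$$|U\setminus K|\le\max(t,ne^{-pt/2})\le k/4.$$

At every leaf we run the algorithm of Lemma 2.5, and solve the kernel exhaustively if it has fewer than $2t$ vertices. The largest independent set found is maximum. The total time is $n^{O(1)}(3en/k)^r2^{5t}$, as claimed. ∎

### 2.3 Proving hardness results

The reduction of [FG20] inserts the hard graph into $G'$. That graph must be small, so that the distribution barely changes. We leave $G'$ untouched and find the hard graph inside it, in the following form.

An *expansion* of a graph $H$ replaces each vertex $v$ by a path $P_v$ with an odd number of vertices, numbered from 1. It replaces each edge $uv$ by a new path with a positive even number of vertices. One end of this path is joined to an odd-numbered vertex of $P_u$, and the other end to an odd-numbered vertex of $P_v$.

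**Lemma 2.6.** *A maximum independent set of an expansion of $H$ yields one of $H$ in polynomial time.*

*Proof.* Let the vertex paths have $2a_v+1$ vertices and the edge paths $2b_e$ vertices. Put $q=\sum a_v+\sum b_e$.

Given an independent set $J$ of $H$, take the odd vertices of $P_v$ for $v\in J$ and the even vertices otherwise. Each edge path has an unblocked end, so it can contribute $b_e$ vertices. This gives an independent set of size $|J|+q$.

Conversely, let $I$ be independent in the expansion. Let $J$ consist of those $v$ with $|I\cap P_v|=a_v+1$. For such $v$, the set $I$ contains all odd vertices of $P_v$. An edge $e$ with both ends in $J$ thus contributes at most $b_e-1$ vertices to $I$. Deleting one end of each such edge from $J$ leaves an independent set of size at least $|I|-q$. ∎

Fix the parameters of Theorem 1.3. Let $V_0$ consist of the first $\lfloor\varepsilon n/4\rfloor$ vertices, let $W_0=V\setminus V_0$, and put
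$$s=\left\lfloor\frac{\varepsilon\ln(n/k)}{100p}\right\rfloor.$$
If $s<\ln n$, the graphs in Theorem 1.3 have $O(\log n)$ vertices and exhaustive search suffices. So assume $s\ge\ln n$. Since $\varepsilon\le\ln(n/k)\le\ln d$, we have
$$s=\Theta_\varepsilon(\tau),\qquad \frac{\varepsilon^2}{200}\le ps\le\frac{\varepsilon}{100}\ln d.\tag{2}$$

At small degrees there is a second difficulty. An embedded graph may have low degree neighbors, such as leaves, which an algorithm could use in place of solving the hard instance. We avoid them as follows.

Let $R\subseteq V_0$, with $|R|\le s$, be a function of $G'[V_0]$.

* A *guard* of $z\in V$ is a vertex of $W_0$ that is adjacent to $z$ and to no vertex of $R\setminus\{z\}$.
* A vertex is *weak* if it has fewer than 8 guards.
* A vertex is *safe* if neither it nor any of its neighbors is weak.

The next two lemmas are proved in Appendix B.

**Lemma 2.7 (embedding).** *For each of the following goals, a randomized polynomial time algorithm computes such a set $R$, and a.s. finds a set $F\subseteq R$ of safe vertices that meets the goal.*

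*(a) $G'[F]$ is obtained by one or two successive expansions from a given graph $H$ of maximum degree 3 on at most $c\tau/\ell$ vertices.*

*(b) $F$ is independent in $G'$ and has a given size of at most $c\tau$.*

**Lemma 2.8 (isolation).** *For any such $R$, a randomized polynomial time algorithm a.s. does the following. For every set $F\subseteq R$ of safe vertices and every integer $j\in[k-s,k]$, it finds a set $L$ of size $j$, disjoint from $N[F]$, with $\alpha(G'_L-F)=j$.*

*Proof of Theorem 1.3.* Let $\pi(G')$ be the least success probability of ALG over all inputs that the adversary can create from $G'$. The adversary may always choose a minimizer, so $\mathbb E\pi\ge\gamma$. Hence $\pi(G')\ge1/n$ with probability at least $\gamma-1/n$.

For (a), sample $G'$ and find $F$ by Lemma 2.7(a). For each $a=0,\dots,|F|$, take the set $L$ of size $k-a$ from Lemma 2.8. Run ALG $n^2$ times on $G'_L$, stopping each run at its time bound. Among the independent sets $I$ returned, keep the largest set $I\cap F$.

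Consider $a=\alpha(G'[F])$, and let $J$ be a maximum independent set of $G'[F]$. Then $|L\cup J|=k$ and $G'_L=G'_{L\cup J}$, so this input is one that the adversary can create. If $\pi(G')\ge1/n$, then a.s. some run returns an independent set $I$ of size $k$. Since $|I\setminus F|\le k-a$, the set $I\cap F$ is maximum in $G'[F]$. Lemma 2.6 completes the proof.

For (b), take $F$ from Lemma 2.7(b) and add the edges of the given graph $H$ on $F$ to every input. The same argument applies with $a=\alpha(H)$ and with $J$ a maximum independent set of $H$. ∎

## 3 Additional results

In the original model the kernel is sparse. Hence Theorem 1.3(a) has a converse, up to logarithmic factors.

**Corollary 3.1.** *Suppose Theorems 1.1 and 1.3 both apply. Then maximum independent set in $A\bar G(n,p,k)$ reduces to maximum independent set in graphs of maximum degree 3 on $O(\tau\ln d)$ vertices. It is at least as hard as that problem on $\Omega(\tau/\ell)$ vertices.*

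*Proof.* A fixed set of $2t$ vertices spans at most $2pt^2\le202\,t\ln d$ edges of $G'$ in expectation. It therefore spans $500\,t\ln d$ or more edges with probability at most $d^{-80t}$. There are at most $d^{2t}$ such sets, so a.s. the kernel has $O(\tau\ln d)$ edges.

Expand the kernel using $|P_v|=2\deg(v)+1$, distinct attachment points, and edge paths with two vertices. The result has maximum degree 3, and Lemma 2.6 applies. The second assertion is Theorem 1.3(a). ∎

For $p\le n^{-\delta}$, both sizes are $(1/p)^{1+o(1)}$. We do not close the logarithmic gap between them, and we do not determine the least degree at which hardness begins. For $k=o(\sqrt{n/p})$ we have no matching bounds. At $p=\frac12$, that range includes the classical planted clique problem.

## A Main algorithm

We prove Lemma 2.4. Put $Y=V\setminus I$, $\mu=pk/8$ and $\Lambda=C_0\sqrt d$. For large $C$ we have $\mu\ge16\Lambda$.

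**Weights.** We first put weights on the edges between $Y$ and $I$ that behave like the edges of a random graph. Write $w(v,T)=\sum_{i\in T}w_{vi}$. Over matrices $w,M\in\mathbb R^{Y\times I}$, minimize
$$\sum_{v\in Y}\max\{0,\mu-w(v,I)\}$$
subject to
$$0\le w_{vi}\le p+M_{vi},\qquad w_{vi}=0\text{ on non-edges of }G,\qquad\|M\|\le\Lambda.$$
This is a semidefinite program.

Take $A,Z$ from Theorem 2.1(b). A feasible solution is given by $M_{vi}=A_{vi}-p$, with $w_{vi}=A_{vi}$ if $v\notin K$ and $i\in K$, and $w_{vi}=0$ otherwise. Apply Proposition 2.2(ii) to the set $(I\cap K)\setminus Z$. It shows that fewer than $t$ vertices of $Y\setminus(K\cup Z)$ have $w(v,I)<\mu$. So the optimum is at most
$$\mu(t+|Z|+|K\setminus I|)\le\mu k/1500.$$

We compute a feasible solution of value at most $\mu k/1000$. For this solution,
$$\text{at most }k/500\text{ vertices have }w(v,I)<\mu/2.\tag{3}$$
Moreover, for every $T\subseteq I$ with $|T|\le k/64$,
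$$\text{at most }|T|/4\text{ vertices have }w(v,T)\ge\mu/4.\tag{4}$$
Indeed, if $X$ is the set of these vertices, then $\mu|X|/4\le p|X||T|+\Lambda\sqrt{|X||T|}$. Since $p|T|\le\mu/8$, this gives $|X|\le(8\Lambda/\mu)^2|T|\le|T|/4$.

**Pruning.** Start with $T=\emptyset$. Call $v\in Y$ *light* if $w(v,I\setminus T)<\mu/4$. While there is a nonempty set $X\subseteq N(I\setminus T)$ of light vertices with fewer than $2|X|$ neighbors in $I\setminus T$, add those neighbors to $T$. Such an $X$ can be found by bipartite matching, after duplicating each candidate vertex. Every round enlarges $T$, so the process takes polynomial time.

We claim that $|T|\le k/125$ throughout. If this holds before a round, then (3) and (4) show that there are at most $k/500+k/500$ light vertices. The sets $X$ used so far, including the current one, are disjoint, since a used vertex has no neighbor left in $I\setminus T$. All their vertices are still light. Hence $|T|\le2\cdot k/250$ after the round, which proves the claim.

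The final set $I'=I\setminus T$ therefore has size at least $k/2$.

**Correctness.** Let $K^*$ be a maximum independent set. Put $X=K^*\cap N(I')$ and $T'=N(X)\cap I'$. Then $T'\subseteq I\setminus K^*$, so $|T'|<2t\le k/64$ by Proposition 2.2(iii).

By the stopping rule, $X$ has at most $|T'|/2$ light vertices. Every other $v\in X$ has $w(v,T')=w(v,I')\ge\mu/4$, so by (4) there are at most $|T'|/4$ of them. Thus $|X|\le\frac34|T'|$.

The set $(K^*\setminus X)\cup I'$ is independent and has size at least $|K^*|-|X|+|T'|$. This forces $T'=X=\emptyset$. Then $K^*\cup I'$ is independent, and so $I'\subseteq K^*$. ∎

## B Hardness

### B.1 Exploring a random graph

**Lemma B.1.** *Let $\Gamma\sim G(m,p)$, where $D=mp$ is at least a large constant.*

*(i) If $s\to\infty$ and $ps\le\frac1{10}\ln D$, then a polynomial time algorithm a.s. finds an induced path on $\lfloor s/2\rfloor$ vertices.*

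*(ii) With probability $1-e^{-\Omega(m)}$, some ball of radius at most $1+2\ln m/\ln D$ contains at least $m/3$ vertices.*

*Proof.* In both parts we reserve $q$ vertices as possible roots and perform $q$ steps. A step *processes* a root or a discovered vertex that has not yet been processed. It exposes the edges from that vertex to all undiscovered unreserved vertices, and the neighbors found become discovered. After $q$ steps, the number of undiscovered unreserved vertices has distribution $\mathrm{Bin}(m-q,(1-p)^q)$.

(i) Take $q=s$. Almost surely at least $m/\sqrt D$ vertices remain undiscovered. Each step pops and processes the top vertex of a stack, or processes a new root if the stack is empty. If this vertex discovers at least two vertices, push exactly two of them as its children. Otherwise it is a leaf.

While $m/\sqrt D$ vertices are undiscovered, a step produces a leaf with conditional probability at most $1/10$. So a.s. there are at most $s/4$ leaves.

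Consider the path from the last processed vertex to its root. It is induced, because each vertex remained undiscovered when the ancestors of its parent were processed. The processed vertices off this path form fully processed trees in which every non-leaf has two children. There are thus at most $s/2$ of them.

(ii) Take $q=\lceil1/p\rceil$ and $\beta=\sqrt D$. With probability $1-e^{-\Omega(m)}$, at least $m/2$ vertices are discovered. Use breadth first search. Abandon the current search and start from a new root whenever, after $j$ of its own steps, it has discovered fewer than $\beta j$ vertices. A search that is not abandoned always has a nonempty queue.

Abandoned searches discover at most $\beta q\le m/6$ vertices in total. Hence the last search is not abandoned, and it discovers at least $m/3$ vertices. Let $m_i$ count its vertices of depth at most $i$. If these have all been processed, then $m_{i+1}\ge\beta m_i$. Its depth is therefore at most $1+\log_\beta m$. ∎

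### B.2 Finding an induced expansion

**Lemma B.2.** *Fix $\sigma>0$. Let $\Gamma\sim G(m,p)$, where $D=mp\ge D_0(\sigma)$, and put $b=\lceil\ln m/\ln D\rceil$. Suppose that $s\to\infty$ and $\sigma\le ps\le\frac1{50}\ln D$. Given a graph $H$ of maximum degree 3 on $h\le s/(100b)$ vertices, a polynomial time algorithm a.s. finds an induced expansion of $H$ in $\Gamma$ with at most $s$ vertices.*

*Proof.* Split the vertices into three nearly equal parts $V_1,V_2,V_3$. Find an induced path $P$ on $\lfloor s/2\rfloor$ vertices in $V_1$.

Let $B$ be the set of vertices $x\in V_2$ with exactly one neighbor on $P$, and call that neighbor $\phi(x)$. Since $(1-p)^s\ge D^{-0.04}$, each vertex of $V_2$ lies in $B$ with probability at least $\sigma D^{-0.04}/3$. So a.s. $|B|\ge mD^{-0.1}$. We expose $B$ but not $\phi$. The values of $\phi$ are independent and uniform on $P$.

**A connection property.** For $S\subseteq B\cup V_3$ with $|S|\le s/2$, let $Q_S$ be a largest ball of radius $4b$ in the graph induced on $V_3\setminus N[P\cup S]$. Let $B_S$ consist of the vertices of $B\setminus N[S]$ that have a neighbor in $Q_S$. We claim that a.s.
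$$|B_S|\ge mD^{-0.2}\quad\text{for every such }S.\tag{5}$$
Fix $S$ and expose three disjoint sets of edges in turn.

1. Expose the edges between $P\cup S$ and $V_3\setminus S$. The size of $V_3\setminus N[P\cup S]$ is binomial with mean at least $mD^{-0.04}/4$. We require it to be at least $mD^{-0.1}$.
2. Expose the edges inside this set. We require $|Q_S|\ge mD^{-0.1}/3$, as provided by Lemma B.1(ii).
3. Expose the edges between $B\setminus S$ and $S\cup Q_S$. Each vertex of $B\setminus S$ lies in $B_S$ independently, with probability at least $D^{-0.04}/2$. We require $|B_S|\ge mD^{-0.2}$.

Each requirement fails with probability $\exp(-\Omega(mD^{-0.2}))$. There are at most $(em/s)^s\le\exp(mD^{-0.9})$ sets $S$, which proves (5). This event does not depend on $\phi$. Condition on all information other than $\phi$.

**Layout.** A *segment* is a set of $2b$ consecutive vertices of $P$. For each vertex $v$ of $H$, reserve a subpath $P_v$ of $P$ with $6b+1$ vertices, containing three disjoint segments. For each edge $e$, reserve a subpath $P_e$ consisting of two segments. Separate consecutive subpaths by an unused vertex. This takes at most $16hb$ vertices of $P$.

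**Connectors.** Start with $S=\emptyset$. For each incident pair $(v,e)$, take an unused segment of $P_v$ and an unused segment of $P_e$, and do the following.

1. Scan $B_S$ until a vertex $x$ is found for which $\phi(x)$ is an odd-numbered vertex of $P_v$ in the chosen segment.
2. For each $y\in B_S\setminus\{x\}$, fix a shortest $x$–$y$ path in $\Gamma[Q_S\cup\{x,y\}]$. Scan these vertices until a $y$ is found for which $\phi(y)$ lies in the chosen segment of $P_e$ and has the parity specified below.
3. Add the $x$–$y$ path to $S$, and call it a *connector*.

For the first connector of $e$ we ask for an odd position. For the second, we choose the parity so that the two connectors and the part of $P_e$ between their attachment points have an even number of vertices in total. This parity is known before $\phi(y)$ is queried.

Each connector has at most $8b+3$ vertices, so $|S|\le33hb\le s/2$ throughout.

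Every query asks only whether a value of $\phi$ lies in a specified set of $b$ vertices. Each segment is used in one scan, and a vertex that receives a positive answer is never queried again. So all earlier answers about a queried vertex were negative and concerned other segments. The conditional probability of a positive answer is therefore at least $b/|P|\ge100pb/\ln D$. By (5), a scan fails with probability at most
$$\exp(-50D^{0.8}\ln m/\ln^2D)\le m^{-2}.$$
Thus a.s. all of the at most $6h$ scans succeed.

Keep the paths $P_v$, the connectors, and the part of each $P_e$ between its two attachment points. The connectors are induced paths, pairwise disjoint and nonadjacent. Only their ends have neighbors on $P$, and each end has exactly one. Hence the kept vertices induce an expansion of $H$, and there are at most $49hb\le s$ of them. ∎

### B.3 Proof of Lemma 2.7

We use the following bound, proved in Appendix C.

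**Lemma B.3.** *For $R$ as in Section 2.3, a.s. at most $n/d^2$ vertices are unsafe. If $d\ge\ln^2n$, then a.s. all vertices are safe.*

Suppose first that $d\ge\ln^2n$. Apply Lemma B.2 to $G'[V_0]$. Here $D\ge\sqrt d$, so (2) gives its hypotheses, and $b\le3\ell$. Let $R=F$ be the vertex set of the expansion. All its vertices are a.s. safe, which proves (a) in this range.

The following construction works for every $d\ge d_0$. It proves (b), and it proves (a) with $\ln n$ in place of $\ell$. Let $D\ge\max(D_0(1),e^{100})$ be a fixed integer, and put $m=\lfloor s/(400D)\rfloor$. Split $V_0$ into halves $V_1,V_2$.

**Choosing $R$.** By Lemma B.1(i), we find an independent set $A\subseteq V_1$ of size $2m$, using alternate vertices of an induced path. Let $B$ consist of the vertices $x\in V_2$ with exactly one neighbor $\phi(x)$ in $A$. By (2), a.s. $|B|\ge nd^{-0.1}$.

Apply Lemma B.1(i) to $G'[B]$. Taking every third edge of the path gives an induced matching with $64Dm$ edges. Let $R$ consist of $A$ and the vertices of this matching, so that $|R|\le s$. If any step fails, put $R=\emptyset$.

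By Lemma B.3 and (2), a.s. at most $n/d^2\le m$ vertices are unsafe. Let $A'$ consist of the first $m$ safe vertices of $A$. Since $m=\Omega_\varepsilon(\tau)$, subsets of $A'$ prove (b).

**A random graph on $A'$.** Fix an $m$-subset of $A$. The number of matching edges whose ends are both mapped into it by $\phi$ is $\mathrm{Bin}(64Dm,\frac14)$. This is below $8Dm$ with probability at most $e^{-2Dm}$. A union bound over at most $4^m$ subsets shows that a.s. there are at least $8Dm$ such edges for $A'$. At most $m$ of them have an unsafe end. Keep the first $Dm$ of the others.

We claim that the $2Dm$ values of $\phi$ on the kept edges are independent and uniform on $A'$. To see this, change these values arbitrarily within $A'$. The number of edges of $G'$ is unchanged, and hence so is its probability. The sets $A,B,R$, the matching and all guards are unchanged. The altered edges join vertices that are not weak, so the safe vertices, the set $A'$ and the kept edges are also unchanged. The successful outcomes thus split into classes, and within each class all assignments of these values are equally likely. This proves the claim.

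The kept edges therefore give a list of $Dm$ independent uniform pairs from $A'$. Almost surely it has $(1-o(1))Dm$ distinct unordered pairs that are not loops. Draw $j\sim\mathrm{Bin}(\binom m2,D/m)$, and let $\Gamma$ be the graph on $A'$ formed by the first $j$ of them. Its distribution is within $o(1)$ of $G(m,D/m)$ in total variation.

**Embedding $H$.** Apply Lemma B.2 to $\Gamma$, with $\sigma=1$ and size parameter $\lceil m/D\rceil$. For small enough $c$, it finds an expansion $H_1$ of any given $H$ of maximum degree 3 on at most $c\tau/\ln n$ vertices.

Let $F$ consist of the vertices of $H_1$ and, for each edge of $H_1$, the two ends of one kept edge that represents it. All these vertices are safe. The graph $G'[F]$ is $H_1$ with every edge subdivided twice, which is an expansion of $H_1$. ∎

### B.4 Proof of Lemma 2.8

Put
$$W=W_0\setminus N(R),\qquad\kappa=\lceil(2+\varepsilon/2)\ln d/p\rceil,\qquad x_0=n/d^{3/2}.$$
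Choose a uniformly random $\kappa$-subset $K_1$ of $W$, or of $W_0$ if $W$ is too small. Call a vertex outside $R\cup K_1$ *poor* if it has fewer than 8 neighbors in $K_1$. The next lemma is proved in Appendix C.

**Lemma B.4.** *Almost surely:*

*(i) $|W|\ge k$;*

*(ii) at most $1/p$ vertices are poor;*

*(iii) every independent set $X\subseteq V\setminus(R\cup K_1)$ with $|X|\ge x_0$ has at least $|X|$ neighbors in $K_1$;*

*(iv) every set of $y$ vertices, where $1\le y\le4x_0$, spans fewer than $4y$ edges.*

Given $F$ and $j$, start with $L=K_1$. Consider each vertex $z$ that is poor or lies in $R\setminus F$. If $z$ is weak, add $z$ itself to $L$. Otherwise add 8 guards of $z$.

No added vertex lies in $N[F]$. For weak vertices this holds because $F$ is safe, and for guards it holds because $z\notin F$. By (2), at this point
$$|L|\le\kappa+8(s+1/p)\le k-s.$$
Add vertices of $W$ until $|L|=j$. Every vertex outside $F\cup L$ now has at least 8 neighbors in $L$.

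We claim that every independent set $X\subseteq V\setminus(F\cup L)$ has at least $|X|$ neighbors in $L$. Suppose not. Then $X$ and its neighbors in $L$ form a set of fewer than $2|X|$ vertices that spans at least $8|X|$ edges. By (iv), $|X|>2x_0$.

The vertices of $X\cap R$ have at least $8|X\cap R|$ distinct guards in $L\setminus K_1$. Hence $|X\cap R|<|X|/8$, and so $|X\setminus R|\ge x_0$. By (iii), $X\setminus R$ has at least $|X\setminus R|$ neighbors in $K_1$. Together with the guards, this gives at least $|X|$ neighbors in $L$, a contradiction.

Finally, let $I$ be independent in $G'_L-F$, and put $X=I\setminus L$. Then
$$|I|\le|X|+|L|-|N(X)\cap L|\le j.$$
The set $L$ attains this bound. ∎

## C Probabilistic bounds

*Proof of Proposition 2.2.* (i) For $a=\lceil2\ln d/p\rceil$, the expected number of independent sets of size $a$ is at most
$$\left(\frac{en}{a}e^{-p(a-1)/2}\right)^a\le2^{-a}=o(1).$$

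(ii) By averaging, it suffices to treat $|S|=a=\lceil k/4\rceil$ and $|X|=t$. A fixed pair fails with probability at most $e^{-pat/8}$. The logarithm of the number of pairs is at most
$$a\ln\frac{en}{a}+t\ln\frac{en}{t}\le4ap\tau+t\ln d\le\frac{2pat}{25}.$$
Since $pat\to\infty$, the union bound applies.

(iii) The set $I\setminus K$ is independent in $G'$, so (i) gives $|I\cap K|\ge k/4$. The edges of $G'$ that leave $K$ are present in $G$. Hence (ii), applied with $S=I\cap K$, gives the first assertion. In particular $|I\setminus K|<t$. Applying this to $K^*$ gives $|K\setminus K^*|\le|K^*\setminus K|<t$, and the second assertion follows. ∎

*Proof of Lemma B.3.* Condition on $G'[V_0]$, and hence on $R$. Put $z=\lceil ne^{-\sqrt d}\rceil$, so that $zp\le1$. Fix a set $Z$ of size $z$.

Count the vertices of $W_0\setminus Z$ that have exactly one neighbor in $R\cup Z$, with that neighbor lying in $Z$. Each such vertex is a guard of a vertex of $Z$. Their number is binomial with mean at least
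$$\tfrac n2\,zp(1-p)^{s+z}\ge zd^{0.9}.$$
If all of $Z$ is weak, this number is below $8z$, which has probability at most $\exp(-zd^{0.9}/8)$. There are at most $\exp(z(1+\sqrt d))$ sets $Z$, and $z\sqrt d\to\infty$. So a.s. at most $z-1$ vertices are weak.

If $d\ge\ln^2n$, then $z=1$ and we are done. Otherwise, fix a set of $z-1<ne^{-\sqrt d}$ vertices. It has $n/(2d^2)$ or more outside neighbors with probability at most $\exp(-n/(12d^2))$. There are at most $\exp(ne^{-\sqrt d}(1+\sqrt d))$ such sets. Hence a.s. at most $n/d^2$ vertices are unsafe. ∎

*Proof of Lemma B.4.* (i) Put $\lambda=\ln(n/k)\ge\varepsilon$. Given $R$, the size of $W$ is binomial with mean at least
$$(1-\varepsilon/4)ne^{-2ps}\ge ne^{-3\lambda/4}\ge(1+\varepsilon/4)k.$$
Since $k\to\infty$, concentration gives (i).

For (ii) and (iii), form $G''$ from $G'$ by resampling the edges between $R$ and $W_0$. Then $G''\sim G(n,p)$ and $G''-R=G'-R$. Given $G''$, the set $K_1$ is a uniform $\kappa$-subset of $W_0$, by symmetry. So it suffices to prove both statements in $G(n,p)$ for a fixed set $K_1$.

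(ii) The vertices outside $K_1$ independently have fewer than 8 neighbors in $K_1$, each with probability at most $8(2p\kappa)^7e^{-p\kappa}\le d^{-2}$. The probability that at least $1/p$ of them do so is at most $(e/d)^{n/d}=o(1)$.

(iii) By Proposition 2.2(i), only sizes $x\le2\ln d/p$ matter. The probability of a violation of size $x$ is at most
$$\binom nx\binom\kappa x(1-p)^{\binom x2+x(\kappa-x)}\le f(x)^x,\qquad f(x)=\frac{e^2n\kappa}{x^2}\,e^{-p\kappa+p(x+1)/2}.$$
At both $x=x_0$ and $x=2\ln d/p$ we have $f(x)=O(d^{-\varepsilon/2}\ln d)$. Since $\ln f$ is convex, $f\le d^{-\varepsilon/4}$ on the whole interval. Summing over $x$ gives at most $2d^{-\varepsilon\max(1,x_0)/4}=o(1)$.

(iv) For $y\le4n/d^{3/2}$, the probability of a violation of size $y$ is at most
$$\left[\frac{en}{y}\left(\frac{eyp}{8}\right)^4\right]^y\le\left[2(y/n)^{1/3}\right]^y.$$
The last bracket is always at most $\frac12$, and it tends to 0 for each fixed $y$. The sum over $y$ is therefore $o(1)$. ∎
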